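\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\one{\mathbf{1}}
\let\wt\widetilde
\let\wh\widehat

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}

\title[Tensors with many factors]{Degrees of invariants and scaling gaps for tensors with many factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how several basic quantities attached to the action of $\SL_d^n$ on $(\C^d)^{\otimes n}$ grow with the
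number of factors.  For fixed $d$, the degree needed to generate the invariants, or just to cut out the null cone, is
$2^{\Theta(n \log n)}$.  The same holds for the degree needed to separate local unitary orbits.  In particular, the
invariants of $n$ qubits have no degree bound that is polynomial in the dimension $2^n$, contrary to a bound asserted
in the literature.  We also show that the weight margin and the moment map gap are both
$n^{-(1/2+o(1))n(d-1)}$ as $n \to \infty$, uniformly in $d$.  It follows that the margin is $2^{-\Theta(nd \log n)}$
for all $n \ge 3$ and $d \ge 2$, which answers a question of Franks and Reichenbach.  The extremal examples are made
by joining $d-1$ copies of an ill-conditioned matrix of Alon and Vu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d \ge 2$ and $n \ge 3$ be integers, and put
\begin{displaymath}
V=(\C^d)^{\otimes n}, \qquad G=\SL_d(\C)^n, \qquad r=n(d-1).
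\end{displaymath}
Thus $r$ is the rank of $G$.  The \emph{null cone} is the set of tensors on which all homogeneous $G$-invariants of
positive degree vanish.  There are two standard ways to certify that a tensor lies outside it.  One can exhibit an
invariant that does not vanish, or one can move the tensor by $G$ until its marginals are very nearly uniform.  The
first method calls for a bound on the degree of the invariant, and the second for a bound on the precision.  This paper
is about these two bounds when $n$ is large.  We start with an example that shows where large degrees come from.

\subsection{An example}
\label{ss:example}

Take $d=2$, so that $V$ is the state space of $n$ qubits and has a basis $e_s$ indexed by binary words.  Consider
\begin{displaymath}
\psi=\sqrt{n-2}\; e_{11\cdots 1}+e_{10\cdots 0}+e_{01\cdots 0}+\cdots+e_{00\cdots 1}.
\end{displaymath}
Give each of these $n+1$ words the square of its coefficient as a weight.  In every position, the letters 0 and 1 then
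carry the same total weight.  Moreover, any two of the words differ in at least two positions.  These two facts imply
that $\psi$ is not in the null cone (Lemma~\ref{lem:free}).

An invariant that does not vanish at $\psi$ must contain a monomial in these $n+1$ coordinates, and the exponents of
that monomial must balance the letters too.  The only balancing weights are the multiples of $(n-2,1,\ldots,1)$.  So
the degree of the invariant is at least $2n-2$.

States of this kind, and their relation to degrees of invariants, have been studied under the name
\emph{irreducibly balanced} \cite{OS, JESO}.  To get a strong bound from this argument, one needs a set of words whose
balancing weights are unique up to scale and extremely uneven.  We will find sets that are asymptotically as uneven as
possible, for every $d$.

\subsection{The first theorem}

We consider three degrees.
\begin{itemize}
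\item $\sigma(d,n)$ is the least $N$ such that the homogeneous $G$-invariants of degrees $1,\ldots,N$ cut out the
null cone.
\item $\beta(d,n)$ is the least $N$ such that $\C[V]^G$ is generated in degrees at most $N$.
\item $\tau(d,n)$ is the least $N$ such that the $\U(d)^n$-invariant polynomials of degree at most $N$ in the
coordinates and their conjugates separate the $\U(d)^n$-orbits in $V$.
\end{itemize}
In quantum information theory the first two concern SLOCC invariants and the third concerns local unitary invariants.
Clearly $\sigma \le \beta$.

\begin{Theorem}
\label{thmA}
Let $N(d,n)$ be any one of $\sigma(d,n)$, $\beta(d,n)$ and $\tau(d,n)$.  As $n \to \infty$, uniformly in $d$, we have
\begin{displaymath}
N(d,n) \ge n^{(1/2-o(1))\,n(d-1)}.
\end{displaymath}
For fixed $d$ we also have $N(d,n) \le n^{(d^2-1+o(1))n}$, and so $N(d,n)=2^{\Theta(n \log n)}$.
\end{Theorem}

The main content is the lower bound.  Upper bounds of the form $2^{O(n \log n)}$ for fixed $d$ follow from Derksen's
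general theorem \cite{Derksen}, and were worked out for these actions by Qiao, Sun and Yu \cite{QSY}.
Theorem~\ref{thmA} shows that they have the right order of magnitude in the exponent.  We do not determine the
constant: for qubits, we only place $\log \beta/(n \log n)$ between $1/2-o(1)$ and $3+o(1)$.

Since $\dim V=d^n$, the theorem rules out any degree bound that is polynomial in $\dim V$.  Such a bound is asserted in
\cite[Thm.~IV.2]{Turner}, for local unitary invariants and for SLOCC invariants of qubits.  Theorem~\ref{thmA} shows
that this assertion fails for large $n$.  The same paper notes that there was no evidence that the SLOCC degrees must
grow even exponentially in $n$.

The closest earlier lower bound is that of Derksen and Makam \cite{DM}.  They treat tuples of tensors with three
factors, and obtain a bound that is exponential in $d$.  Like them, we pass from $G$ to a torus.

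\subsection{The second theorem}

Index the basis $e_s$ of $V$ by the words $s \in \Sigma^n$, where $\Sigma=\{0,\ldots,d-1\}$.  Write $\delta_a$ for the
standard basis of $\R^{\Sigma}$ and $\one$ for a vector of ones.  The weight of $e_s$ under the diagonal torus
$T \subset G$ is
\begin{displaymath}
\omega(s)=\big( \delta_{s_1}-\tfrac{1}{d}\one, \ldots, \delta_{s_n}-\tfrac{1}{d}\one \big) \in (\R^{\Sigma})^n.
\end{displaymath}
The \emph{margin} is
\begin{displaymath}
\gamma_T(d,n)=\min \big\{ \dist(0, \conv \omega(S)) : \emptyset \ne S \subset \Sigma^n,\ 0 \notin \conv \omega(S) \big\}.
\end{displaymath}
For $v \ne 0$, let $\rho_i(v)$ be the reduced density matrix of $v/\|v\|$ on the $i$th factor.  The moment map is
$\mu(v)=(\rho_i(v)-\frac{1}{d}I)_{1 \le i \le n}$, and we measure it in the Frobenius norm.  The \emph{gap} is
\begin{displaymath}
\gamma_G(d,n)=\inf \big\{ \|\mu(v)\| : v \ne 0 \textrm{ lies in the null cone} \big\}.
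\end{displaymath}
The margin is the precision to which a non-negative array must be scaled in order to certify that it can be scaled to
any precision.  The gap plays the same role for tensors.  See \cite{BFGOWW, FR} for their use in the analysis of
scaling algorithms.

The known bounds for the margin are
\begin{equation}
\label{eq:known}
(d\sqrt{n})^{-nd-1} \le \gamma_T(d,n) \le 2^{-Cnd} \qquad (d \ge 2,\ n \ge 3),
\end{equation}
where $C>0$ is an absolute constant.  The first is \cite[Thm.~6.10]{BFGOWW}, and the second is due to Franks and
Reichenbach \cite[Thm.~1.3]{FR}.  (The roles of the letters $n$ and $d$ are reversed in \cite{FR}.)  Franks and
Reichenbach ask whether the truth is $2^{-\Theta(nd)}$ or $2^{-\Theta(nd(\log n+\log d))}$ \cite[\S 1.1.2]{FR}.  It is
neither.

\begin{Theorem}
\label{thmB}
As $n \to \infty$, uniformly in $d$, both $\gamma_T(d,n)$ and $\gamma_G(d,n)$ are
\begin{displaymath}
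n^{-(1/2+o(1))\,n(d-1)}.
\end{displaymath}
For all $d \ge 2$ and $n \ge 3$ we have $\gamma_T(d,n)=2^{-\Theta(nd \log n)}$, with absolute implied constants.
\end{Theorem}

For the margin with $d=2$, this follows from the work of Alon and Vu \cite{AV}, as is pointed out in \cite{FR}.  The
statement about the gap is new even for $d=2$.  Franks and Reichenbach show that the gap is exponentially small, but
for that purpose they replace the Alon--Vu construction with a weaker one whose words are further apart.

\subsection{Outline of proofs}

Alon and Vu construct $k \times k$ matrices of zeros and ones whose inverses have an entry $K$ of size about $k^{k/2}$.
Such a matrix gives a set of binary words whose balancing weights are unique up to scale, with two of the weights in the
ratio $K$.  We make two additions.

First, we place one copy of this set on each pair of consecutive letters $\{a-1,a\}$.  All $d-1$ copies occupy the same
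positions, and neighbouring copies share a letter, yet their balancing conditions do not interact.  A single extra
position then ties the heavy word of each copy to the light word of the next.  This raises the ratio to $K^{d-1}$.
Chains in which the weights grow by a constant factor at each letter appear in \cite{FR}, following a construction of
Kravtsov.

Second, we use $O(\log k)$ further positions to move all the words to distance at least two from one another.  The cost
is negligible, so we can take $k=(1-o(1))n$.

The construction is in \S \ref{s:words}.  We turn it into tensors in \S \ref{s:tensors}, and prove the bounds in the
opposite direction in \S \ref{s:opposite}.

\section{Balanced sets of words}
\label{s:words}

This section is combinatorial.  For a set of words $S \subset \Sigma^m$ and a function $c \colon S \to \R$, the $i$th
\emph{marginal} of $c$ is the vector
\begin{displaymath}
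\sum_{x \in S} c(x)\, \delta_{x_i} \in \R^{\Sigma}.
\end{displaymath}
We call $c$ \emph{level} if its $m$ marginals are equal to each other, and \emph{balanced} if each marginal is a multiple
of $\one$.  All marginals have the same sum, so a balanced function is level.  A set of words is \emph{free} if any two
of its members differ in at least two positions.

\subsection{The binary case}

Let $\chi(k)$ be the largest absolute value of an entry of $A^{-1}$, as $A$ ranges over the invertible $k \times k$
matrices with entries in $\{0,1\}$.

\begin{theorem}[Alon--Vu \cite{AV}]
\label{thm:av}
We have $\chi(k)=k^{(1/2+o(1))k}$ as $k \to \infty$.
\end{theorem}

Until the end of \S \ref{s:tensors}, we fix $k \ge 1$, put $K=\chi(k)$, and assume
\begin{equation}
\label{eq:nk}
n \ge k+3+\lceil \log_2(k+2) \rceil.
\end{equation}

\begin{lemma}
\label{lem:seed}
For some $q$ with $1 \le q \le k$, there are distinct non-constant words $w_0, \ldots, w_q \in \{0,1\}^{k+1}$ and
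positive numbers $b_0, \ldots, b_q$ with the following properties.
\begin{enumerate}
\item We have $b_0=1$ and $b_q=K$, and the last letter of $w_q$ is $0$.
\item For $t \in \R^{q+1}$, the vector $\sum_j t_j w_j$ is a multiple of $\one$ if and only if $t$ is a multiple of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a matrix $A$ and a standard basis vector $v_0$ such that $A^{-1}v_0$ has an entry of absolute value $K$.  Write
$v_0=z_1v_1+\cdots+z_qv_q$, where $v_1, \ldots, v_q$ are distinct columns of $A$, every $z_j$ is non-zero, and
$|z_q|=K$.  Put $z_0=-1$.  The columns of $A$ are independent, so $z$ spans the space of linear relations among
$v_0, \ldots, v_q$.  After replacing $z$ with $-z$ if necessary, we have $z_q>0$.

Put $b_j=|z_j|$ and
\begin{displaymath}
w_j=\begin{cases} (v_j,0) & \textrm{if $z_j>0$,} \\ \one-(v_j,0) & \textrm{if $z_j<0$.} \end{cases}
\end{displaymath}
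Then (1) holds.  The map $v \mapsto (v,0)$ identifies $\R^k$ with $\R^{k+1}/\R\one$, and under this identification $w_j$
becomes $\sgn(z_j)v_j$.  This gives (2).  The word $w_j$ is non-constant because $v_j \ne 0$.  An equality $w_i=w_j$ with
$i \ne j$ would give a relation with coefficients of both signs, which contradicts (2).
\end{proof}

\subsection{Joining the copies}

Let $\epsilon \in \{0,1\}$ be the last letter of $w_0$.  For $1 \le a \le d-1$ and $0 \le j \le q$, we define a word
$x_{a,j} \in \Sigma^{k+2}$.  Its first $k+1$ letters form the word $(a-1)\one+w_j$, in which both $a-1$ and $a$ occur.  Its
last letter repeats the letter in position $k+1$, with the following exceptions.  For $1 \le a \le d-2$:
\begin{itemize}
\item the word $x_{a,q}$, which has $a-1$ in position $k+1$, ends in $a+\epsilon$;
\item the word $x_{a+1,0}$, which has $a+\epsilon$ in position $k+1$, ends in $a-1$.
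\end{itemize}
These rules do not conflict, since $q \ne 0$.  For $a \in \Sigma$, let $y_a=(a,\ldots,a) \in \Sigma^{k+2}$.  The words
$x_{a,j}$ and $y_a$ are all distinct.  Let $X$ be the set of all of them.

\begin{proposition}
\label{prop:chain}
A function $c \colon X \to \R$ is level if and only if there is a real number $t$ such that
\begin{displaymath}
c(x_{a,j})=t\,K^{a-1}b_j \qquad \textrm{for all $a$ and $j$.}
\end{displaymath}
In that case $c(x_{1,0})=t$ and $c(x_{d-1,q})=tK^{d-1}$.
\end{proposition}

\begin{proof}
Each $y_a$ contributes equally to all marginals, so we may assume that $c$ vanishes on these words.

Let $1 \le a \le d-1$ and $i \le k+1$.  The $i$th letter of $x_{a',j}$ is at least $a$ if $a'>a$, and is less than $a$ if
$a'<a$.  So the total weight of the words whose $i$th letter is at least $a$ is
\begin{displaymath}
\sum_{a'>a} \sum_j c(x_{a',j})+\sum_j c(x_{a,j})\,(w_j)_i.
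\end{displaymath}
These $d-1$ numbers, together with the total weight, determine the $i$th marginal.  The first sum does not depend on $i$.
Hence the first $k+1$ marginals agree if and only if $\sum_j c(x_{a,j})w_j$ is a multiple of $\one$ for each $a$.  By
Lemma~\ref{lem:seed}, this means that $c(x_{a,j})=t_ab_j$ for some numbers $t_1, \ldots, t_{d-1}$.

Suppose this holds.  Only the exceptional words contribute to the difference between the last two marginals, and that
difference is
\begin{displaymath}
\sum_{a=1}^{d-2} (Kt_a-t_{a+1})\,(\delta_{a+\epsilon}-\delta_{a-1}).
\end{displaymath}
The vectors $\delta_{a+\epsilon}-\delta_{a-1}$ are linearly independent, since their first non-zero entries are in
different places.  So the difference vanishes if and only if $t_{a+1}=Kt_a$ for all $a$.
\end{proof}

We will use two particular level functions.  Let $c_0$ be the level function that has $t=1$ and vanishes on the words
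$y_a$.  Let $(m_a)_{a \in \Sigma}$ be its common marginal, and put $M=\max_a m_a$.  Define $p,z \colon X \to \R$ to agree
with $c_0$ on the words $x_{a,j}$, and set
\begin{displaymath}
p(y_a)=M-m_a, \qquad z(y_a)=-m_a.
\end{displaymath}
Then $p$ is non-negative, all of its marginals are $M\one$, and it vanishes on at least one $y_a$.  All marginals of $z$
are zero.

\begin{corollary}
\label{cor:unique}
A balanced function $c$ on $X$ that vanishes wherever $p$ does is equal to $c(x_{1,0}) \cdot p$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:chain}, the function $c-c(x_{1,0})p$ is supported on the words $y_a$.  It is balanced, so it takes
the same value on all of them.  It vanishes on one of them, so it is zero.
\end{proof}

\subsection{Making the set free}

Put $\ell=n-k-2$.  By \eqref{eq:nk} we have $2^{\ell-1} \ge k+2 \ge q+2$.  So we can choose distinct words
$u_0, \ldots, u_q, u_* \in \{0,1\}^{\ell}$ that all begin with $0$.  Define the \emph{tag} of a word in $X$ by
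$u(x_{a,j})=u_j$ and $u(y_a)=u_*$.  Identify $\Sigma$ with $\Z/d$, and put
\begin{displaymath}
\wt{X}=\big\{ (x,\ u(x)+a\one) : x \in X,\ a \in \Z/d \big\} \subset \Sigma^n.
\end{displaymath}
The projection $\pi \colon \wt{X} \to X$ is $d$-to-one.

\begin{lemma}
\label{lem:tags}
The set $\wt{X}$ is free.
\end{lemma}

\begin{proof}
Take distinct words $s$ and $s'$ in $\wt{X}$, lying over $x$ and $x'$.  If $x=x'$, then $s$ and $s'$ differ in all of the
last $\ell \ge 2$ positions.  If $x \ne x'$ but their tags agree, then $s$ and $s'$ differ in all of the first
$k+1 \ge 2$ positions.

Suppose finally that the tags differ.  Then $x \ne x'$, which gives one differing position.  Both tags begin with $0$, so
their difference is not a multiple of $\one$ modulo $d$.  This gives a second differing position among the last $\ell$.
\end{proof}

Functions pass between $X$ and $\wt{X}$ in both directions.  For $c \colon X \to \R$, put $\wt{c}(s)=c(\pi(s))/d$.  The first
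$k+2$ marginals of $\wt{c}$ are those of $c$, and the others are $\frac{1}{d}\big(\sum_x c(x)\big)\one$.  Hence all
marginals of $\wt{p}$ are $M\one$, and all marginals of $\wt{z}$ are zero.

For $\alpha \colon \wt{X} \to \R$, let $\pi_*\alpha$ be the function on $X$ obtained by summing over the fibers of $\pi$.
Its marginals are the first $k+2$ marginals of $\alpha$.  So $\pi_*\alpha$ is balanced whenever $\alpha$ is.

\section{Three families of tensors}
\label{s:tensors}

We now put coefficients on the words of $\wt{X}$ in three ways.  These give our bounds on $\sigma$, $\gamma_G$ and $\tau$,
in that order.

\subsection{Tensors with free support}

The \emph{support} of $v=\sum v_se_s$ is the set of words with $v_s \ne 0$.  The following facts are standard.  The use of
free supports goes back to \cite{Sjamaar, Franz}, and is applied to degrees in \cite{DM} and to the gap in \cite{FR}.

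\begin{lemma}
\label{lem:free}
Let $v \in V$ be non-zero, with support $S$.
\begin{enumerate}
\item Suppose that a homogeneous $G$-invariant of degree $N$ does not vanish at $v$.  Then there is a balanced function
$\alpha \colon S \to \Z_{\ge 0}$ with sum $N$.
\item Suppose that $S$ is free.  Then $\rho_i(v)$ is diagonal, and its diagonal is the $i$th marginal of
$s \mapsto |v_s|^2/\|v\|^2$.  If this function is balanced, then $v$ is not in the null cone.
\end{enumerate}
\end{lemma}

\begin{proof}
Every monomial in a $G$-invariant is $T$-invariant, and a monomial is $T$-invariant exactly when its exponent is balanced.
Some monomial of the invariant does not vanish at $v$.  This proves (1).

The $(a,b)$ entry of $\|v\|^2\rho_i(v)$ is $\sum v_s\overline{v_{s'}}$, summed over the pairs of words that have $s_i=a$ and
$s'_i=b$ and agree elsewhere.  If $S$ is free and $a \ne b$, then every term is zero.  This proves the first statement of
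(2).  In the balanced case it gives $\mu(v)=0$.  By the Kempf--Ness theorem \cite{KN}, $v$ then has minimal norm in its
orbit.  So $0$ is not in the orbit closure, and $v$ is not in the null cone.
\end{proof}

\subsection{A tensor on which all invariants of low degree vanish}

Put
\begin{displaymath}
\psi=\sum_{s \in \wt{X}} \sqrt{\wt{p}(s)}\; e_s.
\end{displaymath}

\begin{proposition}
\label{prop:sigma}
The tensor $\psi$ is not in the null cone, but every homogeneous invariant of positive degree less than $K^{d-1}$ vanishes
on it.  Thus $\sigma(d,n) \ge K^{d-1}$.
\end{proposition}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:tags} and~\ref{lem:free}(2).  Suppose that an invariant of degree $N>0$
does not vanish at $\psi$, and let $\alpha$ be as in Lemma~\ref{lem:free}(1).  Corollary~\ref{cor:unique} gives
$\pi_*\alpha=tp$, where $t=\pi_*\alpha(x_{1,0})$.  This is a non-negative integer, and it is not zero because $N>0$.
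Therefore
\begin{displaymath}
N \ge \pi_*\alpha(x_{d-1,q})=tK^{d-1} \ge K^{d-1}. \qedhere
\end{displaymath}
\end{proof}

\subsection{A nearly balanced tensor in the null cone}

Let $\psi'$ be obtained from $\psi$ by deleting the $d$ terms that lie over $x_{1,0}$.

\begin{proposition}
\label{prop:gap}
The tensor $\psi'$ is non-zero, lies in the null cone, and satisfies $\|\mu(\psi')\| \le \sqrt{n}\,K^{-(d-1)}$.  Thus
$\gamma_G(d,n) \le \sqrt{n}\,K^{-(d-1)}$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a non-negative balanced function on the support of $\psi'$.  Then $\pi_*\alpha(x_{1,0})=0$, so
$\pi_*\alpha=0$ by Corollary~\ref{cor:unique}, and so $\alpha=0$.  By Lemma~\ref{lem:free}(1), $\psi'$ lies in the null
cone.

The deleted terms have total weight $1$, and the terms over $x_{d-1,q}$ remain.  Hence
$\|\psi'\|^2=dM-1 \ge K^{d-1}$.  Let $\nu_i$ be the $i$th marginal of the deleted weights; it is a probability vector.  By
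Lemma~\ref{lem:free}(2), the $i$th component of $\mu(\psi')$ is the diagonal matrix with diagonal
\begin{displaymath}
\frac{M\one-\nu_i}{dM-1}-\frac{\one}{d}=\frac{\frac{1}{d}\one-\nu_i}{dM-1}.
\end{displaymath}
Since $\|\frac{1}{d}\one-\nu_i\|^2=\|\nu_i\|^2-\frac{1}{d} \le 1$, each component has norm at most $K^{-(d-1)}$.
\end{proof}

\subsection{Local unitary orbits}

Let $h \colon \wt{X} \to \{0,1\}$ be the indicator function of the fiber over $x_{1,0}$.  For $\theta \in \R$, put
\begin{displaymath}
\varphi_{\theta}=\sum_{s \in \wt{X}} e^{\sqrt{-1}\,\theta h(s)}\, e_s.
\end{displaymath}

\begin{proposition}
\label{prop:tau}
The tensors $\varphi_{\theta}$ do not all lie in one $\U(d)^n$-orbit, but every $\U(d)^n$-invariant polynomial of degree
less than $K^{d-1}$ takes the same value on all of them.  Thus $\tau(d,n) \ge K^{d-1}$.
\end{proposition}

\begin{proof}
Restrict such an invariant to the tensors supported on $\wt{X}$.  It is fixed by the diagonal unitary matrices.  So it is
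a linear combination of monomials $\prod_s v_s^{\alpha(s)}\, \overline{v_s}^{\,\alpha'(s)}$ of degree less than $K^{d-1}$
for which all marginals of $\alpha-\alpha'$ are zero.

For such a monomial, the function $c=\pi_*(\alpha-\alpha')$ is level and takes integer values.  Put $t=c(x_{1,0})$.  By
Proposition~\ref{prop:chain} we have $|t|K^{d-1}=|c(x_{d-1,q})|<K^{d-1}$, and so $t=0$.  The value of the monomial at
$\varphi_{\theta}$ is $e^{\sqrt{-1}\,\theta t}=1$.  This proves the second statement.

Now suppose that the curve $\varphi_{\theta}$ lies in one orbit.  The orbit is an embedded submanifold, so the derivative
of the curve at $\theta=0$ is tangent to it.  Thus there are skew-Hermitian matrices $B_1, \ldots, B_n$ with
\begin{displaymath}
\sqrt{-1} \sum_{s \in \wt{X}} h(s)\,e_s=\sum_{i=1}^n B_i\varphi_0,
\end{displaymath}
where $B_i$ acts on the $i$th factor.  Since $\wt{X}$ is free, the off-diagonal entries of the $B_i$ contribute nothing to
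the coefficient of $e_s$ for $s \in \wt{X}$.  Hence $\sqrt{-1}\,h(s)=\sum_i (B_i)_{s_is_i}$ for all $s \in \wt{X}$.

Multiply this equation by $\wt{z}(s)$ and sum over $s$.  The right side gives $0$, because the marginals of $\wt{z}$ vanish.
The left side gives $\sqrt{-1}\,z(x_{1,0})=\sqrt{-1}$.  This is a contradiction.
\end{proof}

\section{Bounds in the other direction}
\label{s:opposite}

We bound the margin from below and the degrees from above.  We then deduce the two main theorems.

\subsection{The margin}

For $s \in \Sigma^n$, define $\wh{s} \in \{0,1\}^{r+1}$ as follows.  Its first coordinate is $1$.  The others are indexed
by the pairs $(i,a)$ with $1 \le i \le n$ and $a \in \Sigma \setminus \{0\}$, and the $(i,a)$ coordinate is $1$ exactly
when $s_i=a$.  Put $g=(d,1,\ldots,1) \in \Z^{r+1}$.  A function $c$ satisfies $\sum_s c(s)\wh{s}=g$ if and only if all of
its marginals are $\one$.

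The point of these coordinates is that $\wh{s}$ is an integer vector of length at most $\sqrt{n+1}$, whatever the value
of $d$.

\begin{proposition}
\label{prop:margin}
We have
\begin{displaymath}
\gamma_G(d,n) \ge \gamma_T(d,n) \ge \frac{1}{d\sqrt{r}\,(n+1)^{r/2}}.
\end{displaymath}
\end{proposition}

\begin{proof}
The first inequality is known \cite{BFGOWW, FR}; we recall the reason.  Let $v \ne 0$ lie in the null cone.  By the
Hilbert--Mumford criterion and the Iwasawa decomposition, some translate of $v$ by $\SU(d)^n$ lies in the null cone of
$T$.  Translating does not change $\|\mu(v)\|$, so we may assume that the support $S$ of $v$ has
$0 \notin \conv\omega(S)$.  The diagonal part of $\mu(v)$ lies in $\conv\omega(S)$, so $\|\mu(v)\| \ge \gamma_T(d,n)$.

For the second inequality, suppose that $0 \notin \conv\omega(S)$.  Then $g$ is not in the cone spanned by the vectors
$\wh{s}$ with $s \in S$.  By Farkas's lemma, the polyhedron
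\begin{displaymath}
\big\{ y \in \R^{r+1} : \langle y,g \rangle=-1, \ \langle y,\wh{s}\, \rangle \ge 0 \textrm{ for all $s \in S$} \big\}
\end{displaymath}
is non-empty.  A minimal face of it is an affine subspace.  It is defined by a linearly independent system consisting of
$\langle y,g \rangle=-1$ and at most $r$ equations $\langle y,\wh{s}\, \rangle=0$.

Choose columns of this system that form an invertible square matrix, and take the solution $y$ whose other coordinates
are zero.  By Cramer's rule, each remaining coordinate is, up to sign, a minor formed from the rows $\wh{s}$ alone,
divided by a non-zero integer.  By Hadamard's inequality, every coordinate of $y$ has absolute value at most
$(n+1)^{r/2}$.

Let $c$ be a probability distribution on $S$, and put $\xi=\sum_s c(s)\wh{s}-g/d$.  Then $\langle y,\xi \rangle \ge 1/d$.
The first coordinate of $\xi$ is zero, and its other $r$ coordinates are among those of $\sum_s c(s)\omega(s)$.  So the
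Cauchy--Schwarz inequality gives
\begin{displaymath}
\frac{1}{d} \le \sqrt{r}\,(n+1)^{r/2}\, \Big\| \sum_s c(s)\omega(s) \Big\|. \qedhere
\end{displaymath}
\end{proof}

\subsection{The degrees}

For a representation $W$ of a complex reductive group $H$, define $\sigma(H,W)$ and $\beta(H,W)$ as in the introduction.
We use the following bound of Derksen \cite{Derksen}.  Suppose that $H$ has dimension $m$ and is cut out in $\C^t$ by
polynomials of degree at most $D$.  Suppose also that $H$ acts on $W$ with finite kernel, by matrices whose entries are
polynomials of degree at most $A$.  Then
\begin{equation}
\label{eq:derksen}
\sigma(H,W) \le D^{t-m}A^m.
\end{equation}

Derksen also bounds $\beta$ by a quadratic function of $\sigma$.  That would suffice for the estimate $2^{O(n \log n)}$,
but the next lemma gives a better constant.  Its proof is a standard use of the Brian\c{c}on--Skoda theorem in a graded
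ring; compare \cite{Smith}.

\begin{lemma}
\label{lem:skoda}
We have $\beta(H,W) \le \dim(W) \cdot \sigma(H,W)$.
\end{lemma}

\begin{proof}
Put $R=\C[W]^H$ and $\sigma=\sigma(H,W)$.  Let $e \le \dim W$ be the Krull dimension of $R$; we may assume $e \ge 1$.  Let
$R'$ be the subalgebra, and $I$ the ideal, generated by the homogeneous invariants of degrees $1, \ldots, \sigma$.  Then
$I$ is primary to the irrelevant ideal, and $R$ is finite over $R'$.

Let $f \in R$ be homogeneous of degree at least $e\sigma$.  It satisfies an equation $f^m+a_1f^{m-1}+\cdots+a_m=0$, where
$a_j \in R'$ is homogeneous of degree $j \deg f$.  Each $a_j$ is a combination of products of at least $je$ generators of
$R'$, so $a_j \in I^{je}$.  Thus $f$ is integral over $I^e$.

By Boutot's theorem \cite{Boutot}, $R$ has rational singularities.  By the theorem of Lipman and Teissier \cite{LT}, in
an $e$-dimensional local ring with rational singularities, the integral closure of the $e$th power of an ideal is
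contained in that ideal.  Applying this at the irrelevant ideal gives $f \in I$.  So if $\deg f>e\sigma$, then $f$ is a
sum of products of invariants of smaller degree.
\end{proof}

\begin{proposition}
\label{prop:upper}
We have
\begin{displaymath}
\beta(d,n) \le d^{2n}\, n^{n(d^2-1)}, \qquad \tau(d,n) \le 2\,d^{\,n+2nd^2}\,(n+1)^{n(d^2-1)+1}.
\end{displaymath}
\end{proposition}

\begin{proof}
For $G$ acting on $V$, apply \eqref{eq:derksen} with $t=nd^2$, $m=n(d^2-1)$, $D=d$ and $A=n$.  Lemma~\ref{lem:skoda} then
gives the first bound.

The groups $\U(d)^n$ and $\SU(d)^n \times \U(1)$ have the same image in $\mathrm{GL}(V)$.  So the local unitary invariants
are the invariants of $H=G \times \C^{\times}$ on $V \oplus V^*$.  Embed $H$ in $\C^t$, with $t=2nd^2+2$, by recording each
component together with its inverse.  Then \eqref{eq:derksen} applies with $m=n(d^2-1)+1$, $D=d$ and $A=n+1$, and we have
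$t-m \le 2nd^2$.  The invariants of a compact group separate its orbits, so $\tau(d,n) \le \beta(H,V \oplus V^*)$.
Lemma~\ref{lem:skoda} now gives the second bound.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}

For large $n$, take $k=n-3-\lceil \log_2 n \rceil$.  Then \eqref{eq:nk} holds, and Theorem~\ref{thm:av} gives
$K=n^{(1/2+o(1))n}$.  This choice does not depend on $d$.  Hence
\begin{equation}
\label{eq:K}
K^{d-1}=n^{(1/2+o(1))r}
\end{equation}
uniformly in $d$.

The lower bound in Theorem~\ref{thmA} follows from \eqref{eq:K}, Propositions~\ref{prop:sigma} and~\ref{prop:tau}, and
the inequality $\sigma \le \beta$.  The upper bound follows from Proposition~\ref{prop:upper}.

Propositions~\ref{prop:gap} and~\ref{prop:margin} give
\begin{displaymath}
\frac{1}{d\sqrt{r}\,(n+1)^{r/2}} \le \gamma_T(d,n) \le \gamma_G(d,n) \le \frac{\sqrt{n}}{K^{d-1}}.
\end{displaymath}
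Since $d \le r$ and $n \le r$, both ends are $n^{-(1/2+o(1))r}$, uniformly in $d$.  This is the first statement of
Theorem~\ref{thmB}.

For the second statement, the left end is at least $2^{-O(nd \log n)}$ for all $d \ge 2$ and $n \ge 3$.  There is an
absolute constant $n_0$ such that the right end is at most $n^{-r/4} \le n^{-nd/8}$ when $n \ge n_0$.  When $3 \le n<n_0$,
the factor $\log n$ is bounded, so the upper bound in \eqref{eq:known} has the required form.  \qed

\begin{remark}
\label{rem:vertex}
The same arguments apply to the axial assignment polytope, which consists of the non-negative functions on $\Sigma^n$
whose marginals are all $\one$.  The smallest positive entry of any of its vertices is $n^{-(1/2+o(1))r}$, uniformly in
$d$.

Indeed, by Cramer's rule and Hadamard's inequality, the entries of a vertex have a common denominator of size at most
$(n+1)^{(r+1)/2}$.  Conversely, extend the words of $X$ to length $n$ by repeating their last letter.  By
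Corollary~\ref{cor:unique}, the function $p/M$ is then a vertex.  It has the entry $1/M \le K^{-(d-1)}$.
\end{remark}

\section{Questions and problems}

\newcounter{quescount}
\def\ques{\par\vskip 1ex\noindent ({\bf \refstepcounter{quescount}\thequescount})\ }

\ques
Is $\beta(d,n)=n^{(1/2+o(1))n(d-1)}$?  By the bound on denominators in Remark~\ref{rem:vertex}, the null cone of $T$ is cut
out by monomials of degree at most $d(n+1)^{(r+1)/2}$.  So Lemma~\ref{lem:free}(1) alone cannot give a better exponent in
the lower bound.

\ques
For fixed $n \ge 3$, does $\gamma_T(d,n)^{-1/d}$ converge as $d \to \infty$?  Proposition~\ref{prop:margin} shows that its
limit points are at most $(n+1)^{n/2}$.

\ques
Can the ratio $\gamma_G(d,n)/\gamma_T(d,n)$ grow exponentially in $r$?  Theorem~\ref{thmB} bounds it only by $n^{o(r)}$ as
$n \to \infty$.

\end{document}
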